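# Tight Bounds for Pairwise Proportionality in Ranking Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Liu, Micha, Ng and Suksompong showed that $n$ rankings of $m$ candidates cannot always be compressed into $k$ rankings that represent every pairwise comparison proportionally. They asked whether an additive error of one ranking always suffices. We determine the worst-case error up to absolute constants for all $n,k,m$. It is
$$\Theta\Big(\min\big\{\kappa,\sqrt{\kappa\log(1+m^2/\kappa)}\big\}\Big),\qquad \kappa=\min\{k,n-k\}.$$
When the number of candidates is unrestricted, we determine all achievable relaxations exactly. The least additive slack is $\min\{\lfloor k/2\rfloor,\lfloor k(n-k)/n\rfloor\}$, and the best multiplicative factor independent of $k$ is $2$.

## 1. Introduction

Let $1\le k<n$ and $m\ge2$, and put $\alpha=k/n$ and $\kappa=\min\{k,n-k\}$. Logarithms have base 2 unless stated otherwise, and all implied constants are absolute.

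A *profile* $P$ is a list of $n$ strict rankings of $m$ candidates, one per voter. An *output* $Q$ is a list of $k$ strict rankings of the same candidates. Output rankings may repeat and need not occur in $P$. For distinct candidates $a,b$, let $n_{ab}$ and $k_{ab}$ count the rankings with $a\succ b$ in $P$ and in $Q$. Following [1], the output is

- *pairwise proportional* if $k_{ab}\ge\lfloor\alpha n_{ab}\rfloor$ for all $a\ne b$;
- *$r$-additively proportional*, for an integer $r\ge0$, if $k_{ab}\ge\lfloor\alpha n_{ab}\rfloor-r$ for all $a\ne b$;
- *$\rho$-multiplicatively proportional*, for a real $\rho\ge1$, if $k_{ab}\ge\lfloor\alpha n_{ab}/\rho\rfloor$ for all $a\ne b$.

Define
$$\Delta(P,Q)=\max_{a\ne b}|\alpha n_{ab}-k_{ab}|,\qquad D(n,k,m)=\max_P\min_Q\Delta(P,Q).$$
Swapping $a$ and $b$ changes the sign of $\alpha n_{ab}-k_{ab}$. Hence the least $r$ for which $Q$ is $r$-additively proportional is exactly $\lfloor\Delta(P,Q)\rfloor$. The function $D$ is nondecreasing in $m$, since any output can be restricted to a subset of the candidates.

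### Previous results

Theorem 3 of Halpern, Liu, Micha, Ng and Suksompong [1] says that $D(n,k,m)\ge1$ whenever $k\ge2$, $n\ge k+2$ and $m$ is large enough. They also observe that $\rho=2$ is always achievable, and they leave open whether $r=1$ is.

A larger lower bound can be derived from older work. Alon [2] proved that every tournament on $m$ vertices is the majority relation of a profile whose relative margins are all $\Omega(1/\sqrt m)$. Stearns [3] proved that some tournament is not the majority relation of fewer than $\Omega(m/\log m)$ rankings. Together these give $D=\Omega(k/\sqrt m)$ for suitable $n$, provided $m\ge Ck\log k$. This already rules out $r=1$ for large $k$, but it gives at best $\Omega(\sqrt{k/\log k})$.

For upper bounds, random sampling gives $O(\sqrt{k\log m})$. Discrepancy theory [4, 5] improves this to $O(\sqrt{k\log(1+m^2/k)})$; see the approximate Carathéodory theorem of Reis and Rothvoss [6]. These methods choose their output from the input. General discrepancy lower bounds do not settle our problem, because the output may use any of the $m!$ rankings.

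### New results

**Theorem 1.** *For all $1\le k<n$ and $m\ge2$,*
$$D(n,k,m)=\Theta\Big(\min\big\{\kappa,\ \sqrt{\kappa\log(1+m^2/\kappa)}\big\}\Big).$$
*The upper bound is attained by the rankings of $k$ distinct input voters.*

The new part is the lower bound. It shows that, in the worst case, the freedom to create new rankings gains only a constant factor. For example, at $n=2k$ the unavoidable error is $\Theta(\sqrt k)$ with only $m\approx\sqrt k$ candidates. It is $\Theta(\sqrt{k\log k})$ for $m=k$, and $\Theta(k)$ for $m=2^k$.

**Corollary 2.** *There is $\varepsilon_0>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$ and $m\ge2$. The least $k$ for which every profile on $m$ candidates has an output of size $k$ preserving all pairwise frequencies to within $\varepsilon$ is $\Theta(\varepsilon^{-2}\log(1+\varepsilon m))$.*

For unrestricted $m$ we obtain exact answers. Call a nondecreasing function $\gamma:\{0,\dots,n\}\to\mathbb R$ *achievable* if every profile of $n$ voters, on any number of candidates, has an output of size $k$ with $k_{ab}\ge\gamma(n_{ab})$ for all $a\ne b$. For integers $0\le\ell\le\lfloor k/2\rfloor$, put
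$$\gamma_\ell(j)=\ell+\max\{0,\ j-(n-k+2\ell)\}.$$

**Theorem 3.** *Let $1\le k<n$.*

**(a)** *A nondecreasing function $\gamma$ is achievable if and only if $\gamma\le\gamma_\ell$ pointwise for some $\ell$.*

**(b)** *An $r$-additively proportional output always exists if and only if*
$$r\ge\min\left\{\left\lfloor\frac k2\right\rfloor,\ \left\lfloor\frac{k(n-k)}n\right\rfloor\right\}.$$

**(c)** *If $k\ge2$ and $n\ge k+2$, a $\rho$-multiplicatively proportional output always exists if and only if*
$$\rho>\frac{2k}{k+2}\quad(k\text{ even}),\qquad \rho>\frac{2k}{k+1}\cdot\frac{n-1}{n}\quad(k\text{ odd}).$$

The threshold in (b) is positive exactly when $k\ge2$ and $n\ge k+2$. So the impossibility theorem of [1] is the case $r=0$. The relaxation $r=1$ fails exactly when $k\ge4$ and $(k-2)(n-k-2)\ge4$, which first happens at $(n,k)=(8,4)$. By (c), no constant below $2$ works for all $k$.

### Method

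Section 2 simulates any system of three-variable Boolean constraints by a profile of linear size. The simulation also records quadratically many products of variables. Maksimenko [7] showed that such products can be encoded exactly, on a face of the linear ordering polytope. Our encoding has to tolerate errors, since possibly no output ranking lies on the intended face.

Section 3 gives code-testing constraints that let us decode each output ranking to one of a fixed set of voter types. Section 4 chooses the numbers of voters of each type so that no integer combination of types is accurate. Section 5 proves the upper bound and Corollary 2. Section 6 proves Theorem 3 and is independent of Sections 2–5.

## 2. Simulating constraints by rankings

We build a profile by repeatedly inserting new candidates into the voters' rankings. This never changes comparisons between existing candidates. Throughout this section, $Q$ is an arbitrary output for the final profile $P$, and $\Delta=\Delta(P,Q)$.

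A *wire* is an ordered pair $e=(a,b)$ of distinct candidates. It is *true* in a ranking if $a\succ b$, so its negation is the wire $(b,a)$. Let $S(e)$ be the set of voters for whom $e$ is true. Say that $(a,b)$ is *nested in* $(c,d)$ if every voter has $c\succ a$ and $b\succ d$.

**Lemma 4.** *Let $e$ be nested in $f$. Then $e\Rightarrow f$ fails in at most $2\Delta$ output rankings. If also $S(e)=S(f)$, then $f\Rightarrow e$ fails in at most $4\Delta$ output rankings.*

*Proof.* Write $e=(a,b)$ and $f=(c,d)$. A ranking with $a\succ b$ and $d\succ c$ has $a\succ c$ or $d\succ b$. No voter makes either of the last two comparisons, so each occurs in at most $\Delta$ output rankings.

The number of failures of $f\Rightarrow e$ minus the number of failures of $e\Rightarrow f$ is $k_{cd}-k_{ab}$. This is at most $2\Delta$ when $n_{cd}=n_{ab}$. ∎

**Lemma 5 (implications).** *If $S(e)\subseteq S(e')$, we can insert four candidates so that $e\Rightarrow e'$ fails in at most $8\Delta$ output rankings.*

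*Proof.* Write $e=(a,b)$, $e'=(a',b')$ and $S=S(e)$. Insert $u,v,u',v'$ as follows.

- A voter in $S$ puts $u$ first and $v$ last, and places $u',v'$ so that $a'\succ u'\succ v'\succ b'$.
- A voter outside $S$ puts $v'$ first and $u'$ last, and places $u,v$ so that $b\succ v\succ u\succ a$.

Every voter now has
$$u\succ a,\quad b\succ v;\qquad u\succ u',\quad v'\succ v;\qquad a'\succ u',\quad v'\succ b'.$$
Thus $e$ and $(u',v')$ are both nested in $(u,v)$, and $(u',v')$ is nested in $e'$. Also $S(u,v)=S(u',v')=S$. By Lemma 4, the three implications
$$e\Rightarrow(u,v)\Rightarrow(u',v')\Rightarrow e'$$
fail at most $2\Delta$, $4\Delta$ and $2\Delta$ times, respectively. ∎

**Lemma 6 (clauses).** *Let $e_1,e_2,e_3$ be wires, not necessarily distinct, such that every voter satisfies $e_1\vee e_2\vee e_3$. We can insert 15 candidates so that this clause fails in at most $24\Delta$ output rankings.*

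*Proof.* Insert $c_1,c_2,c_3$ and let $f_j=(c_j,c_{j+1})$, with indices modulo 3. Each voter picks an index $j$ for which $e_j$ is true in their ranking, and orders $c_j\succ c_{j+2}\succ c_{j+1}$. This makes $f_j$ true and the other two new wires false. Hence $S(f_j)\subseteq S(e_j)$ for every $j$.

Apply Lemma 5 to the three implications $f_j\Rightarrow e_j$. By transitivity, every ranking makes some $f_j$ true. A ranking that violates the clause therefore violates one of these implications. ∎

**Proposition 7 (simulation).** *Let $V$ be a set of $\pm1$-valued variables, and let $X,Y\subseteq V$ be disjoint. Let $\mathcal C$ be a list of constraints, each involving at most three variables. Let $\psi_1,\dots,\psi_n$ be assignments satisfying all the constraints.*

*There is a profile $P$ of $n$ voters, on at most $1+17|V|+120|\mathcal C|$ candidates, with the following property. Every output $Q$ yields assignments $\phi_1,\dots,\phi_k$ such that, with $\delta=200\Delta(P,Q)$:*

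1. *each constraint is violated by at most $\delta$ of the $\phi_t$;*
2. *for all $x\in X$ and $y\in Y$,*
$$\Big|\sum_{t=1}^k\phi_t(x)\phi_t(y)-\alpha\sum_{i=1}^n\psi_i(x)\psi_i(y)\Big|\le\delta.$$

*Proof.* Start with a candidate $o$, a candidate $c_v$ for each $v\in V$, and a candidate $\bar c_y$ for each $y\in Y$. Voter $i$ places $c_v$ above $o$ exactly when $\psi_i(v)=1$, and places $\bar c_y$ above $o$ exactly when $\psi_i(y)=-1$. On each side of $o$, the candidates $c_x$ with $x\in X$ come below all the other candidates on that side. Consequently, for $x\in X$ and $y\in Y$,
$$\begin{aligned}c_x\succ_i c_y&\iff \psi_i(x)=1\text{ and }\psi_i(y)=-1,\\ c_x\succ_i\bar c_y&\iff\psi_i(x)=\psi_i(y)=1.\end{aligned}\tag{1}$$

Represent the statement $v=1$ by the wire $(c_v,o)$. Each constraint is a conjunction of at most eight clauses, and we apply Lemma 6 to each of them. For each $y\in Y$, we also apply Lemma 6 to $(o,c_y)\vee(o,\bar c_y)$. The number of candidates is within the stated bound.

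Set $\phi_t(v)=1$ if $c_v\succ o$ in the $t$-th output ranking, and $\phi_t(v)=-1$ otherwise. Each constraint fails at most $8\cdot24\Delta\le\delta$ times, which is the first property.

For the second, fix $x\in X$ and $y\in Y$. Let $N_x$, $N_y$ and $N_{xy}$ count the $\psi_i$ with $x=1$, with $y=1$, and with both. Define $K_x,K_y,K_{xy}$ in the same way for the $\phi_t$. The comparisons with $o$ give $|K_x-\alpha N_x|\le\Delta$ and $|K_y-\alpha N_y|\le\Delta$.

An output ranking with $x=1$ and $y=-1$ has $c_x\succ o\succ c_y$. By (1),
$$K_x-K_{xy}\le\alpha(N_x-N_{xy})+\Delta,$$
and so $K_{xy}\ge\alpha N_{xy}-2\Delta$.

With at most $24\Delta$ exceptions, an output ranking with $x=y=1$ has $c_x\succ o\succ\bar c_y$. By (1) again, $K_{xy}\le\alpha N_{xy}+25\Delta$.

Finally, $\sum_t\phi_t(x)\phi_t(y)=k-2K_x-2K_y+4K_{xy}$, and the analogous identity holds for the $\psi_i$. Since $k=\alpha n$, the error in the second property is at most $104\Delta\le\delta$. ∎

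## 3. Two tests

For functions on a common finite domain, $\operatorname{dist}$ denotes the fraction of points where they differ. The *characters* of $G=\mathbb F_2^d$ are the functions $\chi_g(a)=(-1)^{g\cdot a}$. For $f:G\to\{\pm1\}$, let $\eta(f)$ be its distance to a nearest character. Say that $f$ *fails* the pair $(a,b)$ if $f(a)f(b)\ne f(a+b)$.

The linearity test of Blum, Luby and Rubinfeld [8] satisfies
$$\Pr_{a,b\in G}[f\text{ fails }(a,b)]\ge\eta(f).\tag{2}$$
Indeed, as shown in [9], Fourier expansion and Parseval's identity give
$$\mathbb E\,f(a)f(b)f(a+b)=\sum_g\hat f(g)^3\le\max_g\hat f(g)=1-2\eta(f).$$

We can afford only $O(|G|)$ constraints, so we sparsify this test at random. The idea of sparsifying a test in this way comes from Goldreich and Sudan [10].

**Lemma 8.** *Let $q=|G|=2^d\ge1$ and $L=1024$. There is a list $T$ of $Lq$ pairs in $G^2$ such that every $f:G\to\{\pm1\}$ fails at least an $\eta(f)/2$ fraction of $T$.*

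*Proof.* For each $a\in G$, include $L$ pairs $(a,b)$. All second entries are chosen independently and uniformly.

*Small distances.* Fix $E\subseteq G$ of size $h\ge1$ with $\eta:=h/q\le1/64$. Call a pair $(a,b)$ with $a\in E$ *spoiled* if $b\in E$ or $a+b\in E$. Each of these $Lh$ pairs is spoiled independently with probability at most $2\eta$. The probability that at least half are spoiled is at most
$$2^{Lh}(2\eta)^{Lh/2}=(8\eta)^{Lh/2}\le\eta^{Lh/4}.$$
There are at most $(e/\eta)^h\le\eta^{-2h}$ sets of size $h$. So the probability that this happens for some $E$ is at most $\sum_{h\ge1}64^{-254h}<1/2$.

Suppose it happens for no $E$, and let $0<\eta(f)\le1/64$. Take $E$ to be the set where $f$ differs from a nearest character. Then $f$ fails every unspoiled pair with $a\in E$. There are at least $Lq\,\eta(f)/2$ such pairs.

*Large distances.* Fix $f$ with $\eta(f)>1/64$. By (2), the expected number $\mu$ of failed pairs satisfies $\mu\ge Lq\,\eta(f)>16q$. By the Chernoff bound, fewer than $\mu/2$ pairs fail with probability at most $e^{-\mu/8}\le e^{-2q}$. A union bound over the at most $2^q$ such functions gives a probability below $1/2$.

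Some list $T$ therefore works in both cases. ∎

The second test concerns functions $z:\mathbb F_2^s\to\{\pm1\}$. The *dictatorship constraints* are the following.

- For all $u,v$, we have $z(u)z(v)=z(u+v)$.
- The values $z(u),z(v),z(w)$ are not all equal, whenever $(u_j,v_j,w_j)$ is nonconstant for every $j\in[s]$.

There are $4^s+6^s$ constraints, and each *dictator* $u\mapsto(-1)^{u_j}$ satisfies them all. The second family comes from Kalai's proof of Arrow's theorem [11]. Combining it with the linearity test is standard [12, Chapter 7].

**Lemma 9.** *Suppose that each dictatorship constraint is violated by at most $\delta$ of the functions $z_1,\dots,z_k$. Then there are $j_1,\dots,j_k\in[s]$ such that, for every $u\in\mathbb F_2^s$,*
$$\#\{t:z_t(u)\ne(-1)^{u_{j_t}}\}\le41\delta.$$

*Proof.* Let $\lambda_t$ and $\nu_t$ be the fractions of constraints of the first and second family that $z_t$ violates. Then $\sum_t\lambda_t\le\delta$ and $\sum_t\nu_t\le\delta$. By (2), $z_t$ is within distance $\lambda_t$ of a character $\chi_g$.

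Draw $(u,v,w)$ uniformly from the triples in the second family. Each of $u,v,w$ is uniformly distributed. In each coordinate, any two of the three corresponding signs have correlation $-1/3$. The indicator that three signs $A,B,C$ are equal is $(1+AB+BC+CA)/4$. So $\chi_g$ violates the constraint with probability
$$\frac{1+3(-1/3)^{|g|}}4,$$
where $|g|$ is the Hamming weight of $g$.

If $|g|\ne1$, this probability is at least $2/9$, which forces $\nu_t+3\lambda_t\ge2/9$ and hence $5(\nu_t+3\lambda_t)>1$. If $|g|=1$, then $\chi_g$ is a dictator. In either case, $z_t$ is within distance $5(\nu_t+3\lambda_t)$ of some dictator, whose index we call $j_t$.

Let $e(u)$ be the count in the statement. We have shown that its average over $u$ is at most $20\delta$. The first family of constraints gives $e(u)\le\delta+e(v)+e(u+v)$ for all $u,v$. Averaging over $v$ gives $e(u)\le41\delta$. ∎

## 4. The lower bound in Theorem 1

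Put $B=\lfloor n/(2\kappa)\rfloor\ge1$. Then $1/4<B\kappa/n\le1/2$. Since $\alpha\equiv\pm\kappa/n\pmod 1$,
$$|\alpha B-z|>1/4\quad\text{for every integer }z.\tag{3}$$
A profile with $n_{ab}=B$ for some pair therefore shows that, for all $m\ge2$,
$$D(n,k,m)>1/4.\tag{4}$$

### 4.1 Multiplicities that cannot be rounded

The next lemma is a discrete counterpart of the volume argument for linear discrepancy in [5].

**Lemma 10.** *Let $2\le N\le2\kappa$, and let $U$ be an orthogonal $N\times N$ matrix. There is $w\in\mathbb Z_{\ge0}^N$ with coordinate sum $n$ such that*
$$\|U(z-\alpha w)\|_1\ge N/2000\qquad\text{for all }z\in\mathbb Z^N.$$

*Proof.* Let $M=N-1\ge N/2$. For $\omega\in\{0,1\}^M$, define $w^\omega$ by setting $w^\omega_\tau=B\omega_\tau$ for $\tau\le M$ and choosing the last coordinate to make the sum $n$. The last coordinate is nonnegative because $BN\le n$.

Suppose that no $w^\omega$ works. For each $\omega$, choose $\xi^\omega\in\mathbb Z^N-\alpha w^\omega$ with $\|U\xi^\omega\|_1<N/2000$. Round each coordinate of $16U\xi^\omega$ to a nearest integer, obtaining $v^\omega\in\mathbb Z^N$. Such rounding at most doubles absolute values, so $\|v^\omega\|_1\le0.016N$. The number of integer vectors satisfying this bound is at most
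$$32^{0.016N}\sum_{v\in\mathbb Z^N}32^{-\|v\|_1}=2^{0.08N}(33/31)^N\le2^{0.18N}.\tag{5}$$

If $v^\omega=v^{\omega'}$, then $\|U(\xi^\omega-\xi^{\omega'})\|_\infty\le1/16$. Orthogonality gives $\|\xi^\omega-\xi^{\omega'}\|_2^2\le N/256$. By (3), each coordinate in which $\omega$ and $\omega'$ differ contributes more than $1/16$ to this squared norm. So $\omega$ and $\omega'$ differ in at most $N/16\le M/8$ coordinates.

A Hamming ball of radius $M/8$ in $\{0,1\}^M$ has at most $2^{H(1/8)M}\le2^{0.55M}$ points, where $H$ is the binary entropy function. The vectors $v^\omega$ thus take at least $2^{0.45M}\ge2^{0.225N}$ distinct values. This contradicts (5). ∎

### 4.2 The hard profile

**Proposition 11.** *There are constants $c_0>0$ and $C_0\ge1$ with the following property. Let $q\ge1$ be a power of two, and let $s\ge1$ be an integer. If $2\le sq^2\le2\kappa$ and $m\ge C_0\,q\,6^s$, then*
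$$D(n,k,m)\ge c_0\,sq.$$

*Proof.* **The constraint system.** Let $G=\mathbb F_2^d$ have size $q$. Use the $\pm1$-valued variables
$$x(a),\quad y(b),\quad z(u),\quad p(a,u)\qquad(a,b\in G,\ u\in\mathbb F_2^s).$$
Impose the following constraints:

- the linearity constraints from the list $T$ of Lemma 8, on $x$ and on $y$;
- the dictatorship constraints on $z$;
- $p(a,u)=x(a)z(u)$ for all $a,u$.

There are $O(q6^s)$ variables and constraints.

**The voters.** A *type* is a triple $\tau=(g,h,j)\in G\times G\times[s]$. There are $N=sq^2$ types. Each type gives a satisfying assignment
$$x(a)=\chi_g(a),\quad y(b)=\chi_h(b),\quad z(u)=(-1)^{u_j},\quad p(a,u)=\chi_g(a)(-1)^{u_j}.$$
Define a linear map $U$ on vectors indexed by types by
$$(U\xi)_{a,b,j}=\frac1q\sum_{g,h\in G}\xi_{g,h,j}\,\chi_g(a)\chi_h(b).$$
It is orthogonal, by the orthogonality of characters. Take $w$ from Lemma 10, and let $\psi_1,\dots,\psi_n$ consist of $w_\tau$ copies of the assignment of each type $\tau$.

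Apply Proposition 7, with $X$ the set of variables $p(a,u)$ and $Y$ the set of variables $y(b)$. For a suitable $C_0$, the resulting profile $P$ has at most $C_0q6^s$ candidates.

**Decoding an output.** Let $Q$ be any output and put $\delta=200\Delta(P,Q)$. Write $x_t,y_t,z_t,p_t$ for the parts of the assignment $\phi_t$. Let $\chi_{g_t}$ and $\chi_{h_t}$ be characters nearest to $x_t$ and $y_t$, and take $j_t$ from Lemma 9. Define
$$e(a)=\#\{t:x_t(a)\ne\chi_{g_t}(a)\},\qquad e'(b)=\#\{t:y_t(b)\ne\chi_{h_t}(b)\}.$$
Each constraint fails for at most $\delta$ indices $t$. Summing Lemma 8 over $t$ therefore gives
$$\frac1q\sum_a e(a)=\sum_t\operatorname{dist}(x_t,\chi_{g_t})\le2\delta,\qquad\text{and likewise}\qquad\frac1q\sum_b e'(b)\le2\delta.\tag{6}$$

Fix $a,b,u$. The identity
$$p_t(a,u)\,y_t(b)=\chi_{g_t}(a)\chi_{h_t}(b)(-1)^{u_{j_t}}$$
holds unless the constraint defining $p(a,u)$ fails, or one of $z_t(u),x_t(a),y_t(b)$ differs from its decoded value. So it fails for at most $\delta+41\delta+e(a)+e'(b)$ indices $t$. For each such index, the two sides differ by 2.

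Let $k_\tau$ be the number of indices $t$ with $(g_t,h_t,j_t)=\tau$, and put $\xi_\tau=k_\tau-\alpha w_\tau$. The second property in Proposition 7 now gives
$$\Big|\sum_{g,h,j}\xi_{g,h,j}\,\chi_g(a)\chi_h(b)(-1)^{u_j}\Big|\le85\delta+2e(a)+2e'(b).$$

**Bounding the error.** The left side equals $q\,\big|\sum_j(-1)^{u_j}(U\xi)_{a,b,j}\big|$, and the right side does not depend on $u$. Choosing $u$ to match the signs of the summands yields
$$q\sum_{j=1}^s|(U\xi)_{a,b,j}|\le85\delta+2e(a)+2e'(b).$$
Averaging over the $q^2$ pairs $(a,b)$ and using (6), we get $\|U\xi\|_1/q\le93\delta$.

The numbers $k_\tau$ are integers, so our choice of $w$ gives $\|U\xi\|_1\ge sq^2/2000$. Hence $\Delta(P,Q)\ge sq/(4\cdot10^7)$. The proposition follows because $D$ is nondecreasing in $m$. ∎

### 4.3 Choosing the parameters

Let $F=\min\{\kappa,\sqrt{\kappa\log(1+m^2/\kappa)}\}$, and note that $F\le2m$. We must show that $D=\Omega(F)$.

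First we claim that
$$D=\Omega(\min\{m,\sqrt\kappa\}).\tag{7}$$
Let $\beta=\min\{m/(6C_0),\sqrt\kappa\}$. If $\beta<2$, then (4) gives $D\ge\beta/8$. Otherwise apply Proposition 11 with $s=1$ and with $q\ge2$ the largest power of two not exceeding $\beta$. This gives $D\ge c_0\beta/2$, which proves (7).

Now put $R=m/\sqrt\kappa$. If $R\le(6C_0)^2$ or $\kappa<8$, then $F=O(\min\{m,\sqrt\kappa\})$, and (7) suffices. Otherwise let
$$s=\min\{\kappa,\ \lfloor\log_6(R/C_0)\rfloor\}\ge1,$$
and let $q\ge1$ be the largest power of two not exceeding $\sqrt{\kappa/s}$. Then
$$2\le\kappa/4<sq^2\le\kappa\qquad\text{and}\qquad C_0q6^s\le\sqrt\kappa\,R=m.$$
Proposition 11 gives $D\ge c_0sq\ge\frac{c_0}2\sqrt{s\kappa}$. Since $R>(6C_0)^2$,
$$\lfloor\log_6(R/C_0)\rfloor\ge\log_6\frac R{6C_0}\ge\frac12\log_6R=\Omega(\log(1+R^2)).$$
Thus $\sqrt{s\kappa}=\Omega(F)$. This proves the lower bound in Theorem 1. ∎

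## 5. The upper bound and Corollary 2

**Proof of the upper bound in Theorem 1.** This is the standard rounding argument of [5, 6]. We apply it to the selected voters or to the discarded voters, whichever are fewer.

We use Spencer's theorem [4] in the following form (see also [5] for the case $h>M$). Every $0/1$ matrix $A$ with at most $M$ rows and with $h$ columns has a signing $\sigma\in\{\pm1\}^h$ such that
$$\|A\sigma\|_\infty=\begin{cases}O\big(\sqrt{h\log(2M/h)}\big)&\text{if }h\le M,\\ O(\sqrt M)&\text{if }h>M.\end{cases}$$
Both bounds are $O(\Phi(h))$, where $\Phi(h)=\sqrt{h\log(1+M/h)}$. The function $\Phi$ is increasing, $\Phi(1)\ge1$, and $\Phi(2^\ell\kappa)\le2^{\ell/2}\Phi(\kappa)$.

Let $A$ have one column per voter. Its rows are the all-ones row and the indicator vectors of the sets $S(a,b)$ of voters with $a\succ b$. We may take $M=m^2$.

Start with the vector in $[0,1]^n$ whose entries all equal $\kappa/n$. Choose $\ell_0$ with $2^{\ell_0}\ge n$, and round every entry down to a multiple of $2^{-\ell_0}$. This changes the inner product with each row of $A$ by at most 1.

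For $\ell=\ell_0,\dots,1$, proceed as follows. The current vector lies in $[0,1]^n$, has sum at most $\kappa$, and consists of multiples of $2^{-\ell}$. At most $2^\ell\kappa$ of its entries are odd multiples. Take a signing $\sigma$ of the corresponding columns from Spencer's theorem, negated if necessary so that its sum is nonpositive. Add $2^{-\ell}\sigma$ to these entries.

The new vector has the same three properties with $\ell-1$ in place of $\ell$. Its inner product with each row has changed by $O(2^{-\ell/2}\Phi(\kappa))$.

We end with the indicator vector of a set of at most $\kappa$ voters, and the total error in each row is $O(\Phi(\kappa))$. By the all-ones row, this set has at least $\kappa-O(\Phi(\kappa))$ members. Add arbitrary voters to obtain a set $W$ of size exactly $\kappa$. For all $a\ne b$,
$$\Big|\,|W\cap S(a,b)|-\frac\kappa n\,n_{ab}\Big|=O(\Phi(\kappa)).$$
The left side is also at most $\kappa$, because both terms lie in $[0,\kappa]$.

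If $\kappa=k$, output the rankings of the voters in $W$. Otherwise output those of the voters outside $W$, which only changes the sign of each error. ∎

**Proof of Corollary 2.** Replicating all voters does not change pairwise frequencies, so we may assume $n>k$. The expression in Theorem 1 is increasing in $\kappa$, and $\kappa\le k$ with equality at $n=2k$. The worst-case frequency error at output size $k$ is therefore $\Theta(\min\{1,f(k)\})$, where
$$f(k)=\sqrt{\log(1+m^2/k)/k}.$$

Put $x=\varepsilon m$ and $k_0=\varepsilon^{-2}\log(1+x)$, which is at least 1 when $\varepsilon\le1$. Then
$$\frac{f(k_0)^2}{\varepsilon^2}=\frac{\log\big(1+x^2/\log(1+x)\big)}{\log(1+x)}.$$
The right side is continuous and positive for $x>0$. It has finite positive limits as $x\to0$ and as $x\to\infty$. Hence $f(k_0)=\Theta(\varepsilon)$.

We also have $f(\lambda k)\le f(k)/\sqrt\lambda$ for $\lambda\ge1$. So, for suitable constants $c,C,\varepsilon_0>0$, the worst-case error is at most $\varepsilon$ when $k\ge Ck_0$ and exceeds $\varepsilon$ when $k\le ck_0$. ∎

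## 6. Proof of Theorem 3

We use the following theorem of Fishburn and Graham [13].

> For all positive integers $n,h$ there is $R$ with this property. For every linear order on $[R]^n$, there is a subgrid $A_1\times\dots\times A_n$, with all $|A_i|=h$, on which the order is lexicographic for some ordering of the coordinates and some choice of direction in each coordinate.

The conclusion is preserved on passing to smaller subgrids. Applying the theorem $k$ times gives $R=R(n,k)$ such that any $k$ linear orders on $[R]^n$ are all lexicographic, in this sense, on a common $2\times\dots\times2$ subgrid.

**Part (a), sufficiency.** Output the rankings of any $k-2\ell$ distinct voters, together with $\ell$ copies of an arbitrary ranking and $\ell$ copies of its reverse. Exactly $n-k+2\ell$ voters are omitted. Therefore $k_{ab}\ge\gamma_\ell(n_{ab})$ for all $a\ne b$.

**Part (a), necessity.** Take $[R]^n$ as the candidate set. Voter $i$ prefers candidates with larger $i$-th coordinate and breaks ties arbitrarily. Let $Q$ be an output with $k_{ab}\ge\gamma(n_{ab})$ for all $a\ne b$. Fix a $2\times\dots\times2$ subgrid on which all its rankings are lexicographic.

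Among the output rankings whose leading coordinate on this subgrid is $i$, let $c_i^+$ count those that prefer the larger value, and let $c_i^-$ count the others. Put
$$\ell=\sum_i\min\{c_i^+,c_i^-\}\le k/2,\qquad I=\{i:c_i^+>c_i^-\}.$$
Then
$$\sum_{i\in I}(c_i^+-c_i^-)\le\sum_i|c_i^+-c_i^-|=k-2\ell.\tag{8}$$

Fix $j\in\{0,\dots,n\}$, and choose $J\subseteq I$ of size $\min\{n-j,|I|\}$. Let $a$ be the corner of the subgrid that takes the smaller value exactly in the coordinates of $J$. Let $b$ be the opposite corner. These candidates differ in every coordinate. Hence $n_{ab}=n-|J|\ge j$, and
$$k_{ab}=\sum_{i\notin J}c_i^++\sum_{i\in J}c_i^-=\ell+\sum_{i\in I\setminus J}(c_i^+-c_i^-).$$

If $J=I$, this equals $\ell$. Otherwise $|J|=n-j$. Each term on the left of (8) is at least 1, so in that case $k_{ab}\le\ell+(k-2\ell)-(n-j)$. In both cases,
$$\gamma(j)\le\gamma(n_{ab})\le k_{ab}\le\gamma_\ell(j).$$
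Since $\ell$ does not depend on $j$, part (a) follows.

For the remaining parts, write $j_\ell=n-k+2\ell\le n$. The function $\gamma_\ell$ equals $\ell$ up to $j_\ell$ and has slope 1 afterwards.

**Part (b).** By (a), the least achievable $r$ is
$$\Big\lfloor\min_\ell\max_j\big(\alpha j-\gamma_\ell(j)\big)\Big\rfloor.$$
As $0<\alpha<1$, the inner maximum is attained at $j_\ell$. Its value is
$$\alpha j_\ell-\ell=\frac{k(n-k)}n+\ell\,\frac{2k-n}n.$$

If $n\le2k$, this is minimized at $\ell=0$, with value $k(n-k)/n\le k/2$.

If $n\ge2k$, it is minimized at $\ell=\lfloor k/2\rfloor$. The value is $k/2$ for even $k$, and $(k+1)/2-k/n$ for odd $k$. Either way its floor is $\lfloor k/2\rfloor$. In this range $k(n-k)/n\ge k/2$, so (b) follows.

**Part (c).** The inequality $\lfloor\alpha j/\rho\rfloor\le\gamma_\ell(j)$ is equivalent to $\rho>\alpha j/(\gamma_\ell(j)+1)$. This ratio is increasing in $j$ for $j\le j_\ell$. For $j\ge j_\ell$ it equals $\alpha j/\big(j-(n-k+\ell-1)\big)$, which is nonincreasing in $j$. Its maximum is therefore
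$$\frac{\alpha j_\ell}{\ell+1}=\alpha\Big(2+\frac{n-k-2}{\ell+1}\Big).$$
Since $n\ge k+2$, this is minimized at $\ell=\lfloor k/2\rfloor$. There $j_\ell=n$ for even $k$ and $j_\ell=n-1$ for odd $k$. Substituting these values and applying (a) gives the stated thresholds. ∎

## References

1. D. Halpern, X. Liu, E. Micha, Y. P. Ng and W. Suksompong. Proportionality in ranking compression. arXiv:2610.23193, 2026.
2. N. Alon. Voting paradoxes and digraphs realizations. *Advances in Applied Mathematics* 29 (2002), 126–135.
3. R. Stearns. The voting problem. *American Mathematical Monthly* 66 (1959), 761–763.
4. J. Spencer. Six standard deviations suffice. *Transactions of the AMS* 289 (1985), 679–706.
5. L. Lovász, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. *European Journal of Combinatorics* 7 (1986), 151–160.
6. V. Reis and T. Rothvoss. Approximate Carathéodory bounds via discrepancy theory. arXiv:2207.03614, 2022.
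7. A. N. Maksimenko. Boolean quadric polytopes are faces of linear ordering polytopes. arXiv:1704.06170, 2017.
8. M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *Journal of Computer and System Sciences* 47 (1993), 549–595.
9. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi and M. Sudan. Linearity testing in characteristic two. *IEEE Transactions on Information Theory* 42 (1996), 1781–1795.
10. O. Goldreich and M. Sudan. Locally testable codes and PCPs of almost-linear length. *Journal of the ACM* 53 (2006), 558–655.
11. G. Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. *Advances in Applied Mathematics* 29 (2002), 412–426.
12. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
13. P. C. Fishburn and R. L. Graham. Lexicographic Ramsey theory. *Journal of Combinatorial Theory, Series A* 62 (1993), 280–298.
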